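\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\Ball}{\mathbb B}
\newcommand{\El}{\mathcal E}
\newcommand{\Ps}{\Phi_\sharp}
\newcommand{\eps}{\varepsilon}
\newcommand{\llt}{\prec\prec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{The optimal growth condition in the eigenvalue problem\\ for the anisotropic $\Phi$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary $n$-dimensional $N$-function $\Phi$ we determine the optimal Orlicz target $L_{\Ps}$ of the anisotropic Orlicz--Sobolev space on a bounded open set. The function $\Ps$ is given by Minkowski sums of the polars of the sublevel sets of $\Phi$, and can grow much faster than the usual anisotropic Sobolev conjugate. If $B$ increases essentially more slowly than $\Ps$, the eigenvalue problem for the $\Phi$-Laplacian with right-hand side $\lambda B'(u)$ has infinitely many bounded eigenfunctions for every normalization. No $\Delta_2$-condition, differentiability or strict convexity is needed. For every $\Phi$ and every bounded open set, this growth condition is necessary and sufficient for the underlying minimization problems to be solvable throughout the equivalence class of $B$.
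\end{abstract}

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{EL}
\begin{cases}
-\operatorname{div}(\Phi_\xi(\nabla u))=\lambda\, b(|u|)\sign u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Here $\Omega\subset\rn$, $n\ge2$, is a nonempty bounded open set, $\lambda>0$, and $\Phi$ is an $n$-dimensional $N$-function. The function $b$ is nondecreasing, $b(0)=0$, and $B(t)=\int_0^{|t|}b(\tau)\,d\tau$ is an $N$-function. The variational problem behind \eqref{EL} is
\begin{equation}\label{min}
\inf\Big\{\int_\Omega\Phi(\nabla u)\,dx:\ u\in\mathcal W^1_0L_\Phi(\Omega),\ \int_\Omega B(u)\,dx=r\Big\},\qquad r>0 .
\end{equation}

Alberico, di Blasio and Feo \cite[Theorem 3.2]{AdBF} proved that, for every $r>0$, problem \eqref{EL} has a bounded solution with $\int_\Omega B(u)\,dx=r$ for some $\lambda$. They assume that $\Omega$ is Lipschitz, that $\Phi\in C^1$, and that $B$ increases essentially more slowly than the Sobolev conjugate $\Phi_n$ introduced by Cianchi \cite{C1}. For radial $\Phi$ the function $\Phi_n$ gives the optimal Orlicz target \cite{C0}. For general $\Phi$ it does not, because the boundedness of $\Omega$ provides additional integrability. This is known for $\Phi(\xi)=\sum_k|\xi_k|^{p_k}$ with harmonic mean $\bar p<n$, where the critical exponent is $\max\{\bar p^{\,*},\max_k p_k\}$; see Fragal\`a, Gazzola and Kawohl \cite{FGK}.

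Our aim is to find the exact growth condition for every $\Phi$. We define an explicit Young function $\Ps$ and prove the following.
\begin{itemize}
\item $L_{\Ps}(\Omega)$ is the optimal Orlicz target of $\mathcal W^1_0L_\Phi(\Omega)$, and the embedding into $L_B(\Omega)$ is compact if and only if $B\llt\Ps$ (Theorem \ref{emb}).
\item If $B\llt\Ps$, then for every $r>0$ problem \eqref{EL} has infinitely many bounded solutions with $\int_\Omega B(u)\,dx=r$ (Theorem \ref{main}).
\item If $B\llt\Ps$ fails, then \eqref{min} has no minimizer for some $r$ and some $N$-function equivalent to $B$ (Theorem \ref{sharp}).
\end{itemize}
The power case might suggest that $\Ps$ is the maximum of $\Phi_n$ and $\Phi_+(t)=\max_{|\xi|\le t}\Phi(\xi)$. This is false. For $\Phi(\xi)=\xi_1^2+\xi_2^2+e^{|\xi_3|^{3/2}}-1$ in $\R^3$, the functions $\Phi_n$, $\Phi_+$ and $\Ps$ are equivalent near infinity to $\exp(t^{9/8})$, $\exp(t^{3/2})$ and $\exp(t^{9/5})$, respectively.

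In the isotropic case without the $\Delta_2$-condition, one eigenfunction was found by Mustonen and Tienari \cite{MT}, and a Ljusternik--Schnirelmann sequence by Tienari \cite{Ti}. Tienari's Galerkin method has recently been extended to higher order operators \cite{CFO} and to nonlocal operators \cite{FGS}. In those papers coercivity and growth are measured by a single $N$-function of one variable, which is not possible for a general $\Phi$. Degiovanni and Marzocchi \cite{DM} used nonsmooth critical point theory to obtain multiple critical points of symmetric functionals with no upper growth condition on the principal part. We also rely on the classical genus argument, with a deformation that uses only convexity. Other fully anisotropic Dirichlet problems, and the boundedness of their solutions, are treated in \cite{A,ACCZ,BC} by means of symmetrization and of $\Phi_n$. Since symmetrization loses the information we need, our embedding theorem is proved instead by averaging over a growing family of ellipsoids.

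Section \ref{sec2} collects the background and contains the embedding theorem with its proof. In Section \ref{sec3} we state the results on \eqref{EL} and \eqref{min} and work out examples. Section \ref{sec4} contains their proofs.

\section{Functional setting}\label{sec2}

\subsection{Young functions}

An \emph{$n$-dimensional $N$-function} is an even convex function $\Phi:\rn\to[0,\infty)$, positive away from the origin, such that $\Phi(\xi)/|\xi|$ tends to $0$ as $\xi\to0$ and to $\infty$ as $|\xi|\to\infty$. We write $\Phi_\bullet$ for its Young conjugate and $\partial\Phi$ for its subdifferential. Thus $\xi\cdot\eta\le\Phi(\xi)+\Phi_\bullet(\eta)$, with equality exactly when $\eta\in\partial\Phi(\xi)$. We often use that $\Phi(\theta\xi)\le\theta\Phi(\xi)$ for $0\le\theta\le1$.

A \emph{Young function} is an even, convex, lower semicontinuous function from $\R$ to $[0,\infty]$ which vanishes at $0$, is finite near $0$, and is not identically zero. Let $B,D$ be Young functions, with $B$ finite-valued. We say that $D$ \emph{dominates} $B$ near infinity if $B(\gamma t)\le D(t)$ for some $\gamma>0$ and all large $t$. We write $B\llt D$ if $B(\gamma t)/D(t)\to0$ as $t\to\infty$ for every $\gamma>0$. This always holds if $D=\infty$ near infinity. Two $N$-functions $B,\widetilde B$ are \emph{equivalent} if $B(k_1t)\le\widetilde B(t)\le B(k_2t)$ for some $k_1,k_2>0$ and all $t$.

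A \emph{body} is a compact convex set with nonempty interior, symmetric about the origin. Its gauge is denoted by $\|\cdot\|_K$, and sums of sets are Minkowski sums. The closed unit ball is $\Ball$, and $\omega_n=|\Ball|$. For $t>0$ let
\[
P_t=\{v\in\rn:\ v\cdot\xi\le1\text{ whenever }\Phi(\xi)\le t\}
\]
be the polar of the body $\{\Phi\le t\}$. By convexity of $\Phi$,
\begin{gather}
P_t\subset P_s\quad\text{and}\quad sP_s\subset tP_t\qquad\text{for }0<s\le t,\label{Pmono}\\
|\xi\cdot v|\le1+\Phi(\xi)/t\qquad\text{for }\xi\in\rn,\ v\in P_t.\label{Pyoung}
\end{gather}
The two limits in the definition of an $N$-function imply that $tP_t$ shrinks to $\{0\}$ as $t\to0$ and exhausts $\rn$ as $t\to\infty$.

\subsection{Anisotropic Orlicz and Orlicz--Sobolev spaces}

The Orlicz space $L_\Phi(\Omega;\rn)$ carries the Luxemburg norm $\|\cdot\|_\Phi$, and $E_\Phi(\Omega;\rn)$ is the closure of the bounded functions in it. The scalar spaces $L_B(\Omega)$ and $E_B(\Omega)$ are defined in the same way. For an $N$-function $B$ we use the following standard facts \cite{KR}. The space $E_B(\Omega)$ consists of the $u$ with $B(\gamma u)\in L^1(\Omega)$ for all $\gamma>0$. Its dual is $L_{B_\bullet}(\Omega)$, and $C_c^\infty(\Omega)$ is dense in it. A sequence $u_m$ tends to $0$ in norm if and only if $\int_\Omega B(\gamma u_m)\,dx\to0$ for all $\gamma>0$. Finally, $\|\chi_U\|_B=1/B^{-1}(1/|U|)$.

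As in \cite{AdBF,BC}, we let
\[
X=\mathcal W^1_0L_\Phi(\Omega)=\{u\in W^{1,1}(\rn):\ u=0\text{ a.e. outside }\Omega,\ \nabla u\in L_\Phi(\Omega;\rn)\},
\]
with norm $\|\nabla u\|_\Phi$. We set
\[
F(u)=\int_{\rn}\Phi(\nabla u)\,dx,\qquad G(u)=\int_\Omega B(u)\,dx,\qquad Q_c=\{u\in X:F(u)\le c\}.
\]
Since $\Phi$ is even, $F(|u|)=F(u)$.

Let $\Phi_\circ(|\xi|)$ be the radial increasing function whose sublevel sets have the same measure as those of $\Phi$. Suppose that
\[
H(t)=\Big(\int_0^t\Big(\frac{\tau}{\Phi_\circ(\tau)}\Big)^{\frac1{n-1}}d\tau\Big)^{\frac{n-1}n}
\]
is finite for $t>0$, and put $\Phi_n=\Phi_\circ\circ H^{-1}$. By \cite{C1}, $X\hookrightarrow L_{\Phi_n}(\Omega)$ if $H$ is unbounded, and $X\hookrightarrow L^\infty(\Omega)$ if $H$ is bounded. This fact will be used only for comparison.

\subsection{The optimal Sobolev conjugate on bounded sets}

For an integer $N\ge0$ and $\delta=(\delta_0,\dots,\delta_N)\in[0,\infty)^{N+1}$, put
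\[
C_j(\delta)=\sum_{i=j}^N\delta_iP_{2^i},\qquad 0\le j\le N.
\]
Define
\begin{equation}\label{Theta}
\Theta_N=\max\Big\{\sum_{i=0}^N\delta_i:\ C_0(\delta)\subset\Ball,\ \ \sum_{j=0}^N2^j|C_j(\delta)|\le1\Big\}
\end{equation}
and
\[
\Ps(t)=\sup_{N\ge0}\,2^N\Big(\frac{|t|}{\Theta_N}-1\Big)_+ .
\]
A vector $\delta$ satisfying the constraints in \eqref{Theta} is called \emph{admissible}. We have $0<\Theta_N\le\Theta_{N+1}\le2\Theta_N<\infty$. To see that $\Theta_{N+1}\le2\Theta_N$, replace the last two entries of an admissible vector by the single entry $\delta_N+\delta_{N+1}/2$ and use \eqref{Pmono}. Hence $\Ps$ is a Young function and
\begin{equation}\label{inverse}
\Ps(\Theta_N)\le2^N\le\Ps(2\Theta_N).
\end{equation}
It is infinite near infinity exactly when $\{\Theta_N\}$ is bounded.

\begin{lemma}\label{compare}
Let $B$ be a finite-valued Young function. Consider the condition
\begin{equation}\label{BTheta}
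B(\gamma\Theta_N)\le2^N\quad\text{for all large }N.
\end{equation}
Then $\Ps$ dominates $B$ near infinity if and only if \eqref{BTheta} holds for some $\gamma>0$. Moreover, $B\llt\Ps$ if and only if \eqref{BTheta} holds for every $\gamma>0$.
\end{lemma}

\begin{proof}
If $\{\Theta_N\}$ is bounded, all these conditions hold. Otherwise, the ``only if'' parts follow from \eqref{inverse}. Conversely, for large $t$ choose $N$ with $2\Theta_N\le t<2\Theta_{N+1}\le4\Theta_N$. Then \eqref{BTheta} and \eqref{inverse} give $B(\eps\gamma t/4)\le\eps2^N\le\eps\Ps(t)$ for $0<\eps\le1$.
\end{proof}

\begin{theorem}\label{emb}
Let $\Phi$ be an $n$-dimensional $N$-function, and let $\Omega$ be a nonempty open subset of a ball of radius $R$.
\begin{itemize}
\item[(i)] There is a constant $C=C(n)$ such that
\begin{equation}\label{sob}
\int_\Omega\Ps\Big(\frac{u}{CR}\Big)dx\le F(u)\qquad\text{for all $u\in X$ with $F(u)\le R^n$.}
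\end{equation}
\item[(ii)] For a finite-valued Young function $B$, one has $X\hookrightarrow L_B(\Omega)$ if and only if $\Ps$ dominates $B$ near infinity. Also, $X\hookrightarrow L^\infty(\Omega)$ if and only if $\{\Theta_N\}$ is bounded.
\item[(iii)] For an $N$-function $B$, the space $X$ is compactly embedded in $L_B(\Omega)$ if and only if $B\llt\Ps$. In this case $X\subset E_B(\Omega)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{remcomp}
By (ii) and Cianchi's embedding, $\Ps$ dominates $\Phi_n$ near infinity if $H$ is unbounded, and $\Ps=\infty$ near infinity if $H$ is bounded. So the growth hypothesis of \cite{AdBF} implies $B\llt\Ps$. The function $\Ps$ also dominates $\Phi_+$ near infinity. Indeed, a maximizer in \eqref{Theta} gives $\Theta_NP_{2^N}\subset C_0(\delta)\subset\Ball$, that is, $\Phi_+(\Theta_N)\le2^N$.
\end{remark}

\subsection{Proof of the embedding theorem}

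We begin with the test functions that lead to \eqref{Theta}.

\begin{lemma}\label{test}
Let $D$ be a body or $\{0\}$, and let $\delta\in[0,\infty)^{N+1}$. There is a Lipschitz function $w$ with $0\le w\le\sum_i\delta_i$, equal to $\sum_i\delta_i$ on $D$ and to $0$ outside $D+C_0(\delta)$, such that
\[
\Phi(\nabla w)\le2^N\ \text{a.e.},\qquad F(w)\le\sum_{j:\,\delta_j>0}2^j|D+C_j(\delta)|.
\]
\end{lemma}

\begin{proof}
Put $D_j=D+C_j(\delta)$ and $D_{N+1}=D$. Let $\rho_j(x)=\min\{\tau\ge0:x\in D_{j+1}+\tau P_{2^j}\}$, and take $w=\sum_j(\delta_j-\rho_j)_+$. The function $\rho_j$ is $1$-Lipschitz for the gauge of $P_{2^j}$, so $\Phi(\nabla\rho_j)\le2^j$ a.e. The $j$-th term of $w$ equals $\delta_j$ on $D_{j+1}$ and vanishes outside $D_j$. Since the sets $D_j\setminus D_{j+1}$ are disjoint, the claims follow.
\end{proof}

The next lemma says that, for most indices, the partial Minkowski sums of an increasing family of bodies are controlled by a convex hull.

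\begin{lemma}\label{hull}
For every integer $k\ge0$ and every $\eps\in(0,1)$ there is a constant $L(k,\eps)$ with the following property. Let $Z_0\subset\dots\subset Z_{m-1}$ be bodies in a $k$-dimensional space, let $d_0,\dots,d_{m-1}>0$, and put
\[
H_j=\conv\bigcup_{l\le j}(d_l+\dots+d_j)Z_l .
\]
Then there is a set $\mathcal G$ of indices such that $\sum_{j\notin\mathcal G}d_j\le\eps\sum_jd_j$ and
\[
\sum_{l\le j}d_lZ_l\subset L(k,\eps)H_j\qquad\text{for }j\in\mathcal G.
\]
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $a_1=0$, and let $a_{p+1}$ be the first index $l>a_p$ with $Z_l\supset2Z_{a_p}$, as long as there is one. This splits the indices into consecutive blocks $I_p$ with first element $a_p$. Put $\Delta_p=\sum_{l\in I_p}d_l$.

We first treat the earlier blocks. If $l\in I_i$ and $i<p$, then $Z_l\subset Z_{a_{i+1}}\subset2^{i+1-p}Z_{a_p}$. Hence
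\[
\sum_{l<a_p}d_lZ_l\subset\gamma_pZ_{a_p},\qquad\text{where }\gamma_p=\sum_{i<p}2^{i+1-p}\Delta_i .
\]
Note that $\sum_p\gamma_p\le2\sum_p\Delta_p$. In each block discard the $j$ with $d_{a_p}+\dots+d_j<\eps\gamma_p/4$. The discarded weights $d_j$ add up to at most $\frac\eps2\sum_p\Delta_p$. For the other $j\in I_p$ we have $\sum_{l<a_p}d_lZ_l\subset(4/\eps)H_j$.

Now fix a block, with first index $a$ and last index $a'$. Since $Z_{a'}\not\supset2Z_a$, there is a linear functional $\ell$ with $\max_{Z_{a'}}\ell<2\max_{Z_a}\ell$. Choose $v\in Z_a$ at which $\ell$ is maximal. For $a\le l\le a'$, each $z\in Z_l$ can be written as $z=\alpha v+z'$ with $|\alpha|\le2$ and $z'\in3Z_l\cap\ker\ell$. So, for $j$ in the block,
\[
\sum_{l=a}^jd_lZ_l\subset2H_j+3\sum_{l=a}^jd_l(Z_l\cap\ker\ell).
\]
Apply the induction hypothesis in $\ker\ell$ to the indices of the block. After discarding a fraction at most $\eps/2$ of the weight of the block, the last sum lies in $L(k-1,\eps/2)H_j$. Thus $L(k,\eps)=4/\eps+2+3L(k-1,\eps/2)$ works.
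\end{proof}

The main step is the following alternative: at each height $h$ there is either a pointwise upper bound or a test function.

\begin{proposition}\label{alt}
There is a constant $A=A(n)\ge1$ such that, for every $h>0$ and every $T=2^N$ with $N\ge0$, at least one of the following holds.
\begin{itemize}
\item[(I)] There is a probability measure $\nu$ on $\rn$ such that every bounded $u\in W^{1,1}(\rn)$ which vanishes outside $\Ball$ and has $F(u)<\infty$ satisfies
\[
|u(x)|\le\tfrac12\|u\|_\infty+Ah\Big(1+F(u)+\frac1T\int\Phi(\nabla u(x+y))\,d\nu(y)\Big)\quad\text{for a.e. }x .
\]
\item[(II)] There are a body $D$ and $\delta\in[0,\infty)^{N+1}$ such that
\[
|D|\ge\frac1T,\qquad\sum_i\delta_i\ge\frac h2,\qquad D+C_0(\delta)\subset A\Ball,\qquad\sum_{j:\,\delta_j>0}2^j|D+C_j(\delta)|\le A .
\]
\end{itemize}
\end{proposition}

\begin{proof}
In this proof $C$ denotes constants depending only on $n$, and ellipsoids are centered at the origin. By John's theorem, for each $t$ there is an ellipsoid $J_t$ with $P_t\subset J_t\subset\sqrt nP_t$. Let $\rho=4\omega_{n-1}/\omega_n$. If an ellipsoid $\El$ has a semiaxis of length $a>\rho$, then a slab of width $2$ orthogonal to this axis contains at most the fraction $2\omega_{n-1}/(a\omega_n)$ of $\El$. Therefore
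\begin{equation}\label{half}
|\El\cap(z+\Ball)|\le\tfrac12|\El|\qquad\text{for all }z,\text{ if }\El\not\subset\rho\Ball .
\end{equation}

Put $\El_0=hJ_T$. Suppose first that $\El_0\subset\rho\Ball$ and $T|\El_0|<\sqrt n$. Choose $s>0$ such that $D=\El_0+s\Ball$ has measure $\sqrt n/T$. Then $s\le C$ and $D+hP_T\subset2D$, so (II) holds with $\delta=(0,\dots,0,h)$. We may therefore assume that
\begin{equation}\label{start}
\El_0\not\subset\rho\Ball\quad\text{or}\quad T|\El_0|\ge\sqrt n .
\end{equation}

\medskip\noindent\textbf{Step 1.} \emph{A growing sequence of ellipsoids.}

Write $\El_0=M_0\Ball$ for a matrix $M_0$. Given $\El_j=M_j\Ball$, consider
\[
\psi_j(t)=h|\El_j|\max_{v\in tP_t}\|v\|_{\El_j}.
\]
By \eqref{Pmono}, $\psi_j(t)$ is nondecreasing and $\psi_j(t)/t$ is nonincreasing. Thus $\psi_j$ is continuous, and it has limits $0$ at $0$ and $\infty$ at $\infty$. Let $t_j$ be the smallest solution of $\psi_j(t)=1$, and set
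\begin{equation}\label{dj}
d_j=ht_j|\El_j|,\qquad\tau_j=d_0+\dots+d_{j-1},\qquad\tau_0=0 .
\end{equation}
The body $d_jP_{t_j}$ lies in $\El_j$ and touches its boundary. Let $S_j$ be the symmetric positive definite matrix with $M_jS_j\Ball=d_jJ_{t_j}$. Its largest eigenvalue $s_j$ lies in $[1,\sqrt n]$. Define
\[
M_{j+1}=M_j(I+S_j),\qquad\El_{j+1}=M_{j+1}\Ball .
\]
Then
\begin{equation}\label{grow}
\El_j\subset\El_{j+1}\subset\El_j+d_jJ_{t_j},\qquad2|\El_j|\le|\El_{j+1}|\le C|\El_j| .
\end{equation}
Since $1+s_j\le\det(I+S_j)$, we have $\El_{j+1}\subset(|\El_{j+1}|/|\El_j|)\El_j$. This gives $\psi_{j+1}\ge\psi_j$. Using \eqref{Pmono}, \eqref{dj} and \eqref{grow}, we obtain
\begin{equation}\label{tmono}
t_{j+1}\le t_j,\qquad d_{j+1}P_{t_{j+1}}\subset Cd_jP_{t_j}.
\end{equation}

Let $m\ge0$ be the first index such that $\El_m\not\subset\rho\Ball$ or $\tau_m\ge h$. It exists by \eqref{grow}. If $m\ge1$, then \eqref{start} gives $\psi_0(T)\ge T|\El_0|/\sqrt n\ge1$, so all $t_j\le T$. In this case \eqref{grow} yields
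\[
d_jP_{t_j}\subset\El_j\subset\sqrt n\,(h+\tau_j)P_{t_j},
\]
and hence $d_{m-1}\le2\sqrt n\,h$. In all cases, therefore,
\begin{equation}\label{taum}
\tau_m\le(1+2\sqrt n)h .
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{For $l\le j$ we have $(d_l+\dots+d_j)P_{t_l}\subset\sqrt n\,\El_{j+1}$.}

Write $J_{t_j}=\Pi_j^{1/2}\Ball$ with $\Pi_j$ positive definite. Fix $l$ and put $\Pi=\Pi_l/n$. For $j\ge l$ we have $J_{t_j}\supset P_{t_j}\supset P_{t_l}\supset J_{t_l}/\sqrt n$, that is, $\Pi_j\ge\Pi$. It suffices to show that
\[
M_jM_j^{\mathsf T}\ge(\tau_j-\tau_l)^2\,\Pi\qquad\text{for }j\ge l .
\]
This is clear for $j=l$. Assume it for $j$, and put $a=\tau_j-\tau_l$ and $V=(M_j^{-1}\Pi M_j^{-\mathsf T})^{1/2}$. Then $aV\le I$ and $S_j^2=d_j^2M_j^{-1}\Pi_jM_j^{-\mathsf T}\ge d_j^2V^2$. The square root is operator monotone, so $S_j\ge d_jV$ as well. Consequently,
\[
(I+S_j)^2=I+2S_j+S_j^2\ge(I+d_jV)^2\ge(a+d_j)^2V^2,
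\]
where the last inequality holds because $I$ and $V$ commute. Multiplying by $M_j$ on the left and by $M_j^{\mathsf T}$ on the right gives the claim for $j+1$.

\medskip\noindent\textbf{Step 3.} \emph{If $\El_m\subset\rho\Ball$, then} (II) \emph{holds.}

Here $m\ge1$, $\tau_m\ge h$, and $D=\El_0$ has measure at least $1/T$. Apply Lemma \ref{hull} with $\eps=1/2$ and $Z_j=P_{t_j}$. By Step 2, we obtain $\mathcal G\subset\{0,\dots,m-1\}$ such that $\sum_{j\in\mathcal G}d_j\ge h/2$ and
\[
\sum_{l\le j}d_lP_{t_l}\subset C\El_{j+1}\qquad\text{for }j\in\mathcal G .
\]
Let $i(j)$ be the smallest nonnegative integer with $2^{i(j)}\ge t_j$. It is nonincreasing in $j$ and at most $N$. Let $\delta_i$ be the sum of the $d_j$ with $j\in\mathcal G$ and $i(j)=i$.

Suppose that $\delta_i>0$, and let $j$ be the largest index in $\mathcal G$ with $i(j)=i$. Then
\[
D+C_i(\delta)\subset\El_0+\sum_{l\le j}d_lP_{t_l}\subset C\El_{j+1}\subset C\rho\Ball .
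\]
Thus $2^i|D+C_i(\delta)|\le C$ if $i=0$. If $i\ge1$, then $2^i<2t_j$, so that
\[
2^i|D+C_i(\delta)|\le Ct_j|\El_j|=Cd_j/h .
\]
Different values of $i$ give different $j$. Summing and using \eqref{taum}, we get (II).

\medskip\noindent\textbf{Step 4.} \emph{If $\El_m\not\subset\rho\Ball$, then} (I) \emph{holds.}

Choose unit vectors $e_j$ with $S_je_j=s_je_j$ and $e_j\cdot e_{j+1}\ge0$. Let $u$ be as in (I), put $f=\Phi(\nabla u)$, and consider the off-center averages
\[
U_j(x)=\frac1{\omega_n}\int_{\Ball}u\big(x+M_j(z+4e_j)\big)\,dz .
\]
By \eqref{half}, $|U_m|\le\frac12\|u\|_\infty$. Let $\nu$ be the law of $\theta M_0(z+4e_0)$, where $(\theta,z)$ is uniformly distributed in $[0,1]\times\Ball$. Since $M_0(z+4e_0)\in5\sqrt n\,hP_T$, integration along segments and \eqref{Pyoung} give
\begin{equation}\label{first}
|u(x)-U_0(x)|\le Ch\Big(1+\frac1T\int f(x+y)\,d\nu(y)\Big)\qquad\text{for a.e. }x.
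\end{equation}

We join $M_j(z+4e_j)$ to $M_{j+1}(z+4e_{j+1})$ by the two segments
\[
y_j(\theta,z)=M_j(I+\theta S_j)(z+4e_j),\qquad
\tilde y_j(\theta,z)=M_{j+1}\big(z+4(1-\theta)e_j+4\theta e_{j+1}\big),
\]
with $\theta\in[0,1]$. Let $R_j$ be the union of the images of $[0,1]\times\Ball$ under these two maps. We have $\partial_\theta y_j\in5d_jJ_{t_j}$, and
\[
M_{j+1}e_j=(1+s_j^{-1})M_jS_je_j\in2d_jJ_{t_j},\qquad M_{j+1}e_{j+1}\in d_{j+1}J_{t_{j+1}} .
\]
By \eqref{tmono}, both $\partial_\theta y_j$ and $\partial_\theta\tilde y_j$ lie in $Cd_jP_{t_j}$. For fixed $\theta$, both maps are affine in $z$ and send $\Ball$ onto a set of measure at least $|\El_j|$. Integrate $\nabla u$ along the segments and average over $z$; this is justified by smooth approximation in $W^{1,1}$. By \eqref{Pyoung} and \eqref{dj},
\begin{equation}\label{step}
\begin{aligned}
|U_{j+1}(x)-U_j(x)|&\le Cd_j\Big(1+\frac1{t_j|\El_j|}\int_{R_j}f(x+y)\,dy\Big)\\
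&=Cd_j+Ch\int_{R_j}f(x+y)\,dy .
\end{aligned}
\end{equation}

We claim that no point belongs to more than $68$ of the sets $R_j$. Fix $y$ and put $\eta_j=M_j^{-1}y$, so that $\eta_j=(I+S_j)\eta_{j+1}$. Since $S_j>0$ and $s_j\ge1$,
\[
|\eta_j|^2-|\eta_{j+1}|^2\ge\tfrac34(\eta_j\cdot e_j)^2,\qquad|\eta_j\cdot e_j|\ge|\eta_{j+1}\cdot e_j| .
\]
If $y=y_j(\theta,z)$, then $\eta_j\cdot e_j\ge3$ and $|\eta_{j+1}|\le5$. If $y=\tilde y_j(\theta,z)$, then $|\eta_{j+1}|\le5$; moreover $\eta_{j+1}\cdot e_j\ge1$ when $\theta\le\frac12$, and $\eta_{j+1}\cdot e_{j+1}\ge1$ when $\theta\ge\frac12$. Hence
\[
y\in R_j\quad\Longrightarrow\quad|\eta_{j+1}|\le5\ \text{ and }\ |\eta_j|^2-|\eta_{j+2}|^2\ge\tfrac34 .
\]
If $j_0$ is the first index with $y\in R_{j_0}$, then $\sum_{j>j_0}(|\eta_j|^2-|\eta_{j+2}|^2)\le50$, and all terms are nonnegative. This proves the claim.

Summing \eqref{step} over $j<m$ now gives $|U_m-U_0|\le C\tau_m+ChF(u)$. Together with \eqref{first} and \eqref{taum}, this proves (I).
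\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{emb}}]
\textbf{Step 1.} \emph{Proof of} (i).

Replacing $u$ by $u(x_0+Rx)/R$, we may assume that $\Omega\subset\Ball$, $R=1$ and $F(u)\le1$. Apply Proposition \ref{alt} with $h=5A\Theta_N$. Suppose that (II) holds. Since $C_j(\delta)=C_{j+1}(\delta)$ when $\delta_j=0$, we have
\[
\sum_j2^j|C_j(\delta)|\le2\sum_{j:\,\delta_j>0}2^j|C_j(\delta)|\le2A .
\]
Then $\delta/(2A)$ is admissible, and the sum of its entries is at least $h/(4A)>\Theta_N$. This is impossible, so (I) holds.

Apply (I) to $\min\{|u|,6Ah\}$. At almost every point where $|u|\ge6Ah$, we get $\int\Phi(\nabla u(x+y))\,d\nu(y)\ge2^N$. By Chebyshev's inequality,
\[
|\{|u|\ge C_*\Theta_N\}|\le2^{-N}F(u),\qquad C_*=30A^2 .
\]
If $t>\Theta_N$, we may apply this to $(\Theta_N/t)u$ and obtain $2^N(t/\Theta_N)\,|\{|u|\ge C_*t\}|\le F(u)$. Therefore
\[
\Ps(t)\,|\{|u|\ge C_*t\}|\le F(u)\qquad\text{for all }t>0 .
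\]
We conclude with Maz'ya's truncation argument \cite{Ma}. For $k\in\mathbb Z$ let $u_k=\min\{(|u|-2^k)_+,2^k\}$. Then $\sum_kF(u_k)=F(u)$, and
\[
\int_\Omega\Ps\Big(\frac u{4C_*}\Big)dx\le\sum_k\Ps\Big(\frac{2^k}{C_*}\Big)|\{u_k\ge2^k\}|\le F(u).
\]

\medskip\noindent\textbf{Step 2.} \emph{There are $c_0=c_0(n,\Omega)\in(0,1)$ and nonnegative Lipschitz functions $w_N\in X$ with}
\begin{equation}\label{wN}
F(w_N)\le1,\qquad|\{w_N\ge c_0\Theta_N\}|\ge c_02^{-N}.
\end{equation}

Apply Proposition \ref{alt} with $h=\Theta_N/(7A)$. Use Lemma \ref{test} with $D=\{0\}$ and a maximizer in \eqref{Theta}. It gives a Lipschitz function vanishing outside $\Ball$, with maximum $\Theta_N$, with $F\le1$, and with $\Phi$ of its gradient at most $2^N$. For this function (I) would give $\Theta_N\le\frac12\Theta_N+3Ah$, which is false. So (II) holds.

Lemma \ref{test} now gives a function $w$ vanishing outside $A\Ball$, with $F(w)\le A$ and with $w\ge h/2$ on a set of measure at least $2^{-N}$. Choose $x_0$ and $0<\varrho\le1/A$ such that $x_0+\varrho A\Ball\subset\Omega$. Then $w_N(x)=\varrho\,w((x-x_0)/\varrho)$ satisfies \eqref{wN}.

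\medskip\noindent\textbf{Step 3.} \emph{Proof of} (ii) \emph{and} (iii).

The ``if'' parts of (ii) follow from (i). Conversely, if $\|w_N\|_B\le K$ for all $N$, then \eqref{wN} gives $B(c_0^2\Theta_N/K)\le2^N$, and Lemma \ref{compare} applies. If $\|w_N\|_\infty\le K$, then $\Theta_N\le K/c_0$.

Let $B\llt\Ps$, and let $\{u_m\}$ be bounded in $X$. After multiplication by a constant, $F(u_m)\le R^n$. By Rellich's theorem a subsequence converges a.e.\ to some $u$. By \eqref{sob}, the functions $B(\gamma u_m)$ are equi-integrable for every $\gamma>0$. Hence $u_m,u\in E_B(\Omega)$, and Vitali's theorem gives $u_m\to u$ in norm.

Conversely, suppose that the embedding is compact. Then $\{w_N\}$ is relatively compact in $E_B(\Omega)$, so $\|w_N\chi_{U_N}\|_B\to0$ whenever $|U_N|\to0$. Take $U_N\subset\{w_N\ge c_0\Theta_N\}$ of measure $c_02^{-N}$. We get $\Theta_N/B^{-1}(2^N/c_0)\to0$. Since $B^{-1}$ is concave, also $\Theta_N/B^{-1}(2^N)\to0$, and Lemma \ref{compare} gives $B\llt\Ps$.
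\end{proof}

\section{Main results}\label{sec3}

From now on, $\Omega$ is a nonempty bounded open set in $\rn$, $\Phi$ is an $n$-dimensional $N$-function, and $B$ is a $1$-dimensional $N$-function. As we assume no differentiability, derivatives are understood as subgradients.

\begin{definition}\label{def}
A function $u\in X\cap L^\infty(\Omega)$ is a \emph{bounded weak solution} of \eqref{EL} if there are $\sigma\in L_{\Phi_\bullet}(\Omega;\rn)$ and $\beta\in L^\infty(\Omega)$, with $\sigma\in\partial\Phi(\nabla u)$ and $\beta\in\partial B(u)$ a.e., such that
\begin{equation}\label{weak}
\int_\Omega\sigma\cdot\nabla\varphi\,dx=\lambda\int_\Omega\beta\varphi\,dx
\end{equation}
for every $\varphi\in X$ with $\nabla\varphi\in E_\Phi(\Omega;\rn)$.
\end{definition}

If $\Phi\in C^1$, then $\sigma=\Phi_\xi(\nabla u)$. If $b$ is continuous, then $\beta=b(|u|)\sign u$.

Recall that $\Omega$ has the \emph{segment property} if $\partial\Omega$ can be covered by finitely many open sets $O_j$, with associated vectors $y_j$, such that $(\overline\Omega\cap O_j)+ty_j\subset\Omega$ for $0<t<1$. Lipschitz domains have this property.

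\begin{theorem}\label{main}
Assume that $B\llt\Ps$.
\begin{itemize}
\item[(i)] For every $r>0$ there are $\lambda_k>0$ and bounded weak solutions $u_k$ of \eqref{EL} with $\lambda=\lambda_k$, $k\ge1$, such that
\[
\int_\Omega B(u_k)\,dx=r,\qquad\int_\Omega\Phi(\nabla u_k)\,dx\to\infty .
\]
The function $u_1$ is a nonnegative minimizer of \eqref{min}, and satisfies \eqref{weak} with $\beta=b(u_1)$. If $B\in\Delta_2$ near infinity, then $\lambda_k\to\infty$.
\item[(ii)] For every $c>0$ there are $\lambda_k>0$ and bounded weak solutions $u_k$ of \eqref{EL} with $\lambda=\lambda_k$ such that
\[
\int_\Omega\Phi(\nabla u_k)\,dx=c,\qquad\int_\Omega B(u_k)\,dx\to0,\qquad\lambda_k\to\infty .
\]
\item[(iii)] If $\Omega$ has the segment property, then every bounded weak solution satisfies \eqref{weak} for all $\varphi\in X$.
\end{itemize}
\end{theorem}

In view of Remark \ref{remcomp}, the case $k=1$ of (i), together with (iii), contains \cite[Theorem 3.2]{AdBF}. The growth condition is optimal in the following sense.

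\begin{theorem}\label{sharp}
The following are equivalent:
\begin{itemize}
\item[(a)] $B\llt\Ps$;
\item[(b)] for every $N$-function $\widetilde B$ equivalent to $B$ and every $r>0$, problem \eqref{min} with $\widetilde B$ in place of $B$ has a minimizer.
\end{itemize}
Moreover, if $\Ps$ does not dominate $B$ near infinity, then for every $r>0$ the infimum in \eqref{min} is zero and is not attained.
\end{theorem}

\begin{remark}
Theorem \ref{sharp} concerns minimizers. No such equivalence can hold for arbitrary solutions: on an annulus, $-\Delta u=\lambda|u|^{q-2}u$ has radial solutions for every $q>2$. On the other hand, $B\llt\Ps$ cannot be weakened to domination in Theorem \ref{main}. Indeed, by Pohozaev's theorem the same equation with $n\ge3$ and $q=2n/(n-2)$ has no nontrivial solution in a ball.
\end{remark}

\subsection{Examples}

Let $\Phi(\xi)=\sum_{k=1}^nA_k(\xi_k)$, where the $A_k$ are $N$-functions. Up to factors depending only on $n$, the body $P_t$ is the box with half-sides $1/A_k^{-1}(t)$. Hence $\Theta_N$ is comparable to the maximum of $s=\sum_i\delta_i$ under the constraints
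\begin{equation}\label{box}
\max_kW_{k,0}\le1,\qquad\sum_{j=0}^N2^j\prod_{k=1}^nW_{k,j}\le1,\qquad\text{where }W_{k,j}=\sum_{i=j}^N\frac{\delta_i}{A_k^{-1}(2^i)} .
\end{equation}
Below, implicit constants do not depend on $N$, and $\Ps$ is read off from \eqref{inverse}.

\medskip\noindent\textbf{Example 1.} Let $A_k(t)=|t|^{p_k}$ with $p_k>1$, and suppose that $q=\sum_k1/p_k>1$. Put $p_+=\max_kp_k$ and $\bar p^{\,*}=n/(q-1)$. The first constraint in \eqref{box} gives $s\le2^{N/p_+}$. The second gives $\delta_j\le2^{j/\bar p^{\,*}}$, and so $s\lesssim2^{N/\bar p^{\,*}}$. The smaller of these bounds is reached, up to a constant, by $\delta=(0,\dots,0,s)$. Thus $\Ps$ is equivalent near infinity to $t^{\max\{\bar p^{\,*},p_+\}}$, in agreement with \cite{FGK}.

\medskip\noindent\textbf{Example 2.} As in \cite[Example 3]{AdBF}, let
\[
\Phi(\xi)=\sum_{k=1}^{n-1}|\xi_k|^{p_k}+e^{|\xi_n|^\alpha}-1,\qquad p_k>1,\quad\alpha>1,\qquad q=\sum_{k=1}^{n-1}\frac1{p_k}.
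\]
Here $A_n^{-1}(2^i)\approx(i+1)^{1/\alpha}$, so the first constraint gives $s\lesssim(N+1)^{1/\alpha}$.

If $q<1$, the second constraint gives $\delta_j^n\lesssim2^{j(q-1)}(j+1)^{1/\alpha}$. So $\{\Theta_N\}$ is bounded, and every $B$ is allowed.

If $q>1$, the choice $\delta=(0,\dots,0,s)$ shows that $\Theta_N\approx(N+1)^{1/\alpha}$. Theorem \ref{main} then applies to every $B\llt\exp(t^\alpha)$, whereas $\Phi_n$ has only polynomial growth.

Let $q=1$, which forces $n\ge3$. Choose $j_0$ such that $\sum_{i\le j_0}\delta_i\ge s/2$ and $\sum_{i\ge j_0}\delta_i\ge s/2$. The second constraint and H\"older's inequality give
\[
1\ge\sum_{j\le j_0}\delta_j^{n-1}W_{n,j}\gtrsim\frac{s}{(N+1)^{1/\alpha}}\cdot\frac{s^{n-1}}{(N+1)^{n-2}} .
\]
Conversely, distribute $s$ equally among the $\delta_i$ with $N/2\le i\le N$. Then $W_{n,j}\lesssim s(N+1)^{-1/\alpha}$, and $W_{k,j}\lesssim s(N+1)^{-1}2^{-j/p_k}$ for $k<n$. So both upper bounds for $s$ are sharp, and
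\[
\Theta_N\approx(N+1)^{1/\kappa},\qquad\kappa=\max\Big\{\alpha,\ \frac{n\alpha}{(n-2)\alpha+1}\Big\}.
\]
The optimal condition is therefore $B\llt\exp(t^\kappa)$. In particular $B$ cannot be arbitrary when $q=1$, although this borderline case is listed as such in \cite[Example 3]{AdBF}.

For comparison, when $q=1$ one has $\Phi_\circ(t)\approx t^n(\log t)^{-1/\alpha}$ near infinity, and $\Phi_n$ is equivalent near infinity to $\exp\big(t^{n\alpha/((n-1)\alpha+1)}\big)$. Thus $\max\{\Phi_n,\Phi_+\}\llt\Ps$ for $1<\alpha<\frac{n-1}{n-2}$. The example in the Introduction is the case $n=3$, $\alpha=3/2$.

\section{Proofs of main results}\label{sec4}

Until the end of the proof of Theorem \ref{main}, we assume that $B\llt\Ps$ and put $Y=E_B(\Omega)$. The functional $G$ is finite, even, convex and continuous on $Y$. We set $F=\infty$ on $Y\setminus X$.

Each $Q_c$ is convex, symmetric and compact in $Y$. Indeed, it is relatively compact by Theorem \ref{emb}. It is closed because the gradients of its elements are weakly relatively compact in $L^1$, and a convex integral functional is weakly lower semicontinuous in $L^1$.

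The first lemma is a multiplier rule.

\begin{lemma}\label{mult}
Let $\Psi$ be $F$ or $G$, and let $a>0$. If $u$ maximizes a nonzero $\ell\in Y'$ on $\{\Psi\le a\}$, then $\Psi(u)=a$, and there is $\mu>0$ such that
\[
\ell(v-u)\le\mu\,(\Psi(v)-\Psi(u))\qquad\text{for all }v\in Y .
\]
\end{lemma}

\begin{proof}
The points $(\Psi(v)-a+s,\ \ell(u-v)+t)$, with $\Psi(v)<\infty$ and $s,t\ge0$, form a convex subset of $\R^2$ that misses the open negative quadrant. So there are $\mu_0,\mu_1\ge0$, not both zero, with
\[
\mu_1(\Psi(v)-a)+\mu_0\,\ell(u-v)\ge0\qquad\text{whenever }\Psi(v)<\infty .
\]
The choice $v=0$ shows that $\mu_0>0$. If $\mu_1=0$, then $\ell$ is bounded above on the dense subspace $C_c^\infty(\Omega)$, which is impossible. Finally, $v=u$ gives $\Psi(u)=a$.
\end{proof}

Next we pass from a variational inequality to a bounded solution.

\begin{proposition}\label{reg}
Let $u\in X$ with $F(u)<\infty$, let $\lambda>0$, and let $\beta\in L_{B_\bullet}(\Omega)$ satisfy $\beta\in\partial B(u)$ a.e. Suppose that
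\begin{equation}\label{VI}
F(v)-F(u)\ge\lambda\int_\Omega\beta(v-u)\,dx\qquad\text{for all }v\in X .
\end{equation}
Then $u$ is a bounded weak solution of \eqref{EL}, with this $\beta$.
\end{proposition}

\begin{proof}
By convexity, $0\le\beta u\le B(2u)$. Taking for $v$ the truncation of $u$ at the levels $\pm s$, we get
\begin{equation}\label{cacc}
\int_{\{|u|>s\}}\Phi(\nabla u)\,dx\le\lambda\int_\Omega|\beta|\,(|u|-s)_+\,dx\le\lambda\int_{\{|u|>s\}}B(2u)\,dx .
\end{equation}

\medskip\noindent\textbf{Step 1.} \emph{$\beta\in L^n(\Omega)$.}

For $i\ge0$ put
\[
a_i=B(2^i),\quad m_i=|\{|u|>2^i\}|,\quad I_i=\int_{\{|u|>2^i\}}\Phi(\nabla u)\,dx,\quad T_i=\sum_{j\ge i}a_{j+2}m_j .
\]
Since $a_{j+1}\ge2a_j$, we have $T_i\le2\int_\Omega B(4u)\,dx<\infty$. By \eqref{cacc}, $I_i\le\lambda T_i$. Apply \eqref{sob} to $\min\{(|u|-2^j)_+,2^j\}$ and use $B\llt\Ps$. For all large $j$ this gives
\begin{equation}\label{band}
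2\lambda\,a_{j+n+3}\,m_{j+1}\le\Ps\Big(\frac{2^j}{CR}\Big)m_{j+1}\le I_j-I_{j+1}.
\end{equation}
Let $i$ be large. Summing \eqref{band} over $j\ge i$, we find $2\lambda T_{i+1}\le I_i\le\lambda T_i$. As $T_i=a_{i+2}m_i+T_{i+1}$, it follows that $T_i\le2a_{i+2}m_i$. Using \eqref{band} once more,
\[
a_{i+n+3}\,m_{i+1}\le a_{i+2}\,m_i .
\]
So the product $m_i\,a_{i+2}a_{i+3}\cdots a_{i+n+2}$ is eventually nonincreasing, and $m_ia_{i+2}^{n+1}$ is bounded. Since $\sum_i1/a_i<\infty$, we get $\sum_im_ia_{i+2}^n<\infty$. Hence $B(2u)\in L^n(\Omega)$. Finally, $|\beta|\le B(2u)+B(2)$.

\medskip\noindent\textbf{Step 2.} \emph{$u$ is bounded.}

There is $K$ such that $|\xi|\le\Phi(\xi)+K$ for all $\xi$. Put $z_s=(|u|-s)_+$ and $\Omega_s=\{|u|>s\}$. By the Sobolev inequality in $W^{1,1}(\rn)$ and \eqref{cacc},
\[
\|z_s\|_{\frac n{n-1}}\le C\|\nabla z_s\|_1\le CK|\Omega_s|+C\lambda\|\beta\|_{L^n(\Omega_s)}\|z_s\|_{\frac n{n-1}} .
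\]
For large $s$ the last term can be absorbed. Then $y(s)=\|z_s\|_1$ satisfies $y(s)\le2CK|\Omega_s|^{1+1/n}$, while $y'(s)=-|\Omega_s|$ a.e. Thus $y^{1/(n+1)}$ decreases at least linearly as long as it is positive, and $y$ vanishes for large $s$. So $u$ and $\beta$ are bounded.

\medskip\noindent\textbf{Step 3.} \emph{The equation.}

The functional $\mathcal I(W)=\int_\Omega\Phi(W)\,dx$ is convex and lower semicontinuous on $L_\Phi(\Omega;\rn)$. It is bounded on the unit ball, hence continuous at $0$. We use the chain rule \cite[Chapter I, Proposition 5.7]{ET}: if such a functional is finite and continuous at a point of the range of a bounded linear map $L$, then $\partial(\mathcal I\circ L)(u)=L^*\partial\mathcal I(Lu)$. With $L=\nabla$ on $X$, inequality \eqref{VI} gives $\Lambda\in L_\Phi(\Omega;\rn)'$ such that
\[
\mathcal I(W)\ge\mathcal I(\nabla u)+\Lambda(W-\nabla u)\quad\text{for all }W,\qquad
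\Lambda(\nabla\varphi)=\lambda\int_\Omega\beta\varphi\,dx\quad\text{for all }\varphi\in X .
\]
For fixed $\xi\in\rn$ we have $\|\xi\chi_U\|_\Phi\to0$ as $|U|\to0$. By the Radon--Nikodym theorem there is $\sigma\in L^1(\Omega;\rn)$ with $\Lambda(W)=\int_\Omega\sigma\cdot W\,dx$ for simple $W$, and hence for all bounded $W$.

Take $W=\nabla u+(\xi-\nabla u)\chi_U$, with $\xi$ rational and $U$ any measurable set on which $\nabla u$ is bounded. This shows that $\sigma\in\partial\Phi(\nabla u)$ a.e. Hence $\Phi_\bullet(\sigma)\le\sigma\cdot\nabla u$, and for every $k$
\[
\int_{\{|\nabla u|\le k\}}\Phi_\bullet(\sigma)\,dx\le\Lambda\big(\chi_{\{|\nabla u|\le k\}}\nabla u\big)\le\|\Lambda\|\,\|\nabla u\|_\Phi .
\]
Therefore $\Phi_\bullet(\sigma)\in L^1(\Omega)$. By Young's inequality, $W\mapsto\int_\Omega\sigma\cdot W\,dx$ is continuous on $L_\Phi(\Omega;\rn)$. So it agrees with $\Lambda$ on $E_\Phi(\Omega;\rn)$, which gives \eqref{weak}.
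\end{proof}

We now use the Krasnosel'skii genus of compact symmetric subsets of $Y\setminus\{0\}$; see \cite[Chapter 7]{Ra}. The genus is finite, is zero only for the empty set, and does not decrease under odd continuous maps. Every such set has a closed symmetric neighborhood of the same genus. A set that is odd-homeomorphic to the unit sphere of $\R^k$ has genus $k$.

For $c\ge0$ and $r>0$, let $g(c,r)$ be the genus of the compact set
\[
\mathcal S(c,r)=\{u\in Q_c:\ G(u)=r\}.
\]
For $u\in Y\setminus\{0\}$, let $\pi_r(u)$ be the unique positive multiple of $u$ at which $G=r$. The map $\pi_r$ is odd and continuous, and $F(\pi_r(u))\le F(u)$ if $G(u)\ge r$. So $g$ is nondecreasing in $c$ and nonincreasing in $r$.

The function $g$ is also upper semicontinuous. Indeed, by compactness of the sets $Q_c$, any neighborhood of $\mathcal S(c,r)$ contains $\mathcal S(c',r')$ when $(c',r')$ is close to $(c,r)$.

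\begin{lemma}\label{jump}
Let $c,r>0$. Suppose that $g(c',r')<g(c,r)$ whenever $0<c'<c$ and $r'>r$. Then there are $u$, $\lambda$ and $\beta$ satisfying the hypotheses of Proposition \ref{reg}, with $F(u)=c$ and $G(u)=r$.
\end{lemma}

\begin{proof}
Put $\mathcal S=\mathcal S(c,r)$, which is nonempty. We claim that some $u\in\mathcal S$ satisfies
\begin{equation}\label{crit}
G(2u-v)\ge r\qquad\text{for all }v\in Q_c .
\end{equation}
Suppose not. Then for each $u\in\mathcal S$ there is $v\in Q_c$ with $G(2u-v)<r$. This condition is open in $u$ and convex in $v$. A finite partition of unity on $\mathcal S$ thus gives a continuous map $V_0:\mathcal S\to Q_c$ with $G(2u-V_0(u))<r$ for all $u\in\mathcal S$. Since $G$ is even and convex, the odd map $V(u)=\frac12(V_0(u)-V_0(-u))$ has the same properties. By convexity,
\[
G(V(u))\ge2G(u)-G(2u-V(u))>r\qquad\text{for }u\in\mathcal S .
\]
By compactness there are $\theta\in(0,1)$ and $r'>r$ with $G(\theta V(u))\ge r'$ on $\mathcal S$. Then $u\mapsto\pi_{r'}(\theta V(u))$ is an odd continuous map from $\mathcal S$ to $\mathcal S(\theta c,r')$. This contradicts the hypothesis, and the claim follows.

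By \eqref{crit}, the open convex set $\{G<r\}$ is disjoint from the convex set $2u-Q_c$. So there is a nonzero $\ell\in Y'$ with
\[
\ell(w)\le\ell(2u-v)\qquad\text{whenever }G(w)\le r\text{ and }v\in Q_c .
\]
Taking $v=u$ and then $w=u$, we see that $u$ maximizes $\ell$ both on $\{G\le r\}$ and on $Q_c$. By Lemma \ref{mult} applied to $G$, a positive multiple of $\ell$ is a subgradient of $G$ at $u$. It is represented by some $\beta\in L_{B_\bullet}(\Omega)$. Testing with $u+(t-u)\chi_U$, for rational $t$ and measurable $U$, shows that $\beta\in\partial B(u)$ a.e. Lemma \ref{mult} applied to $F$ gives $F(u)=c$ and \eqref{VI} for some $\lambda>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $Y_k$ be a $k$-dimensional subspace of $C_c^\infty(\Omega)$. The set $Y_k\cap\{G=r\}$ has genus $k$. The functional $F$ is bounded on it, with a bound that tends to $0$ as $r\to0$. We also note that \eqref{VI} with $v=0$ gives
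\begin{equation}\label{lam}
F(u)\le\lambda\,G(2u).
\end{equation}

(i) Fix $r$ and put $c_k=\inf\{c:g(c,r)\ge k\}$, which is finite. By upper semicontinuity, $g(c_k,r)\ge k$. Since $g(0,r)=0$, we have $c_k>0$. Since $g$ is finite-valued, $c_k\to\infty$. Lemma \ref{jump} applies at $(c_k,r)$, and Proposition \ref{reg} gives solutions $u_k$ with $F(u_k)=c_k$ and $G(u_k)=r$. If $B\in\Delta_2$ near infinity, then $G(2u_k)$ is bounded, and \eqref{lam} gives $\lambda_k\to\infty$.

For $k=1$ we choose the solution directly. The number $c_1$ is the infimum in \eqref{min}, and every element of $\mathcal S(c_1,r)$ is a minimizer. Let $u_1$ be the absolute value of one of them. Then $G\le r$ on $Q_{c_1}$, since otherwise $\pi_r$ would produce a competitor with $F<c_1$. The function $\beta=b(u_1)$ is nonzero and lies in $\partial B(u_1)$ pointwise. It belongs to $L_{B_\bullet}(\Omega)$ because $B_\bullet(\beta)\le\beta u_1\le B(2u_1)$. Moreover,
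\[
\int_\Omega\beta(v-u_1)\,dx\le G(v)-r\le0\qquad\text{for }v\in Q_{c_1}.
\]
Lemma \ref{mult} gives \eqref{VI}, and Proposition \ref{reg} applies.

(ii) Fix $c$ and put $r_k=\sup\{r:g(c,r)\ge k\}$. This number is positive by the opening remark, and finite because $G$ is bounded on $Q_c$. As before, $g(c,r_k)\ge k$ and $r_k\to0$. Lemma \ref{jump} at $(c,r_k)$ and Proposition \ref{reg} give solutions with $F(u_k)=c$ and $G(u_k)=r_k$. Since $Q_c$ is compact, $u_k\to0$ in $Y$. Thus $G(2u_k)\to0$, and \eqref{lam} gives $\lambda_k\to\infty$.

(iii) We use the classical approximation argument of \cite{Go}; see also \cite{ACCZ}. Suppose that $\varphi_m\to\varphi$ in $W^{1,1}(\rn)$ and that the functions $\Phi(\nabla\varphi_m/\kappa)$ are equi-integrable for some $\kappa>0$. Then \eqref{weak} passes from $\varphi_m$ to $\varphi$, by Young's inequality and Vitali's theorem. Truncations, translations and mollifications of an element of $X$ all converge in this sense; for mollifications one uses Jensen's inequality.

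By truncation we may assume that $\varphi$ is bounded. Then its products with smooth functions belong to $X$. By a partition of unity, we may assume that $\varphi$ has compact support in $\Omega$ or in some $\overline\Omega\cap O_j$. In the second case, $\varphi(\cdot-ty_j)$ has compact support in $\Omega$ for $0<t<1$. Mollification finally reduces the claim to $\varphi\in C_c^\infty(\Omega)$, for which \eqref{weak} holds.
\end{proof}

The proof of Theorem \ref{sharp} uses Simons' inequality, in the way it is used to prove James' theorem on weak compactness. The statement \cite[Lemma 2]{Si} is as follows. Let $\{f_m\}$ be a uniformly bounded sequence of real functions on a set $Q$. Suppose that $\sum_m\nu_mf_m$ attains its supremum on $Q$ whenever $\nu_m\ge0$ and $\sum_m\nu_m=1$. Then
\begin{equation}\label{simons}
\sup_Q\ \limsup_{m\to\infty}f_m\ \ge\ \inf\Big\{\sup_Qf:\ f\in\conv\{f_m:m\ge1\}\Big\}.
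\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
Condition (a) is invariant under equivalence, so (a) implies (b) by Theorem \ref{main}. For the rest we use the following observation, valid for any $N$-function $B$:
\begin{equation}\label{obs}
\text{if $u\in Q_c$ and $r<\textstyle\int_\Omega B(u)\,dx\le\infty$, then the infimum in \eqref{min} is at most $c$.}
\end{equation}
To see this, truncate $u$ at a high level and multiply by a suitable factor less than $1$. Note also that a zero infimum is never attained.

Suppose that $\Ps$ does not dominate $B$ near infinity, and let $\eps,\theta\in(0,1)$. By Lemma \ref{compare}, $B(\theta\eps c_0\Theta_N)>2^N$ for some $N$. By \eqref{wN}, $\eps w_N\in Q_\eps$ and $G(\eps w_N)\ge c_0/\theta$. Since $\theta$ and $\eps$ are arbitrary, \eqref{obs} proves the last assertion of the theorem.

Now assume that (a) fails. We show that (b) fails.

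\medskip\noindent\textbf{Step 1.} \emph{A function of critical growth.}

By Lemma \ref{compare}, there is $\gamma$ such that $B(\gamma\Theta_N)>2^N$ for infinitely many $N$. In particular $\Theta_N\to\infty$. Put
\[
\zeta(s)=\sup_{u\in Q_1}\int_\Omega(|u|-s)_+\,dx .
\]
For $s=c_0\Theta_N/2$, \eqref{wN} gives $\zeta(s)\ge c_0s2^{-N}$. So, with $a=2\gamma/c_0^2$, there are arbitrarily large $s$ such that $\zeta(s)>0$ and $s/\zeta(s)\le B(as)$.

The set $Q_1$ is bounded in $L^{n/(n-1)}(\Omega)$. We can therefore choose a sequence $\{s_l\}_{l\ge1}$ of such numbers with
\begin{equation}\label{sparse}
s_{l+1}\ge2s_l,\qquad\sup_{u\in Q_1}\int_{\{|u|>s_{l+1}\}}|u|\,dx\le2^{-l}\zeta(s_l).
\end{equation}
In particular, $\zeta(s_{l+1})\le\zeta(s_l)/2$. Put
\[
B_l(t)=\frac{(|t|-s_l)_+}{\zeta(s_l)},\qquad G_l(u)=\int_\Omega B_l(u)\,dx,\qquad\widehat B=\sum_{l\ge1}B_l .
\]
Then $\sup_{Q_1}G_l=1$. If $s_l\le|t|<s_{l+1}$, then $\widehat B(t)\le2|t|/\zeta(s_l)\le2|t|B(as_l)/s_l$. Hence
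\begin{equation}\label{hatB}
\widehat B(t)\le2B(at)\qquad\text{for all }t .
\end{equation}
Moreover,
\begin{equation}\label{dyadic}
\int_{\{s<|u|\le2s\}}\widehat B(u)\,dx\le3\qquad\text{for }u\in Q_1,\ s\ge0 .
\end{equation}
Indeed, the terms with $s_l\ge2s$ vanish. By \eqref{sparse}, a term with $s_{l+1}\le s$ contributes at most $2^{-l}$. At most two terms remain, and each contributes at most $1$.

\medskip\noindent\textbf{Step 2.} \emph{Either} (b) \emph{fails or $\sum_lG_l$ is bounded on $Q_1$.}

If $\int_\Omega B(2au)\,dx$ is unbounded on $Q_\eps$ for every $\eps>0$, then by \eqref{obs} condition (b) fails for $\widetilde B(t)=B(2at)$. So we may assume that there are $\eps\in(0,1)$ and $K\ge1$ with
\[
\int_\Omega B(2au)\,dx\le K\qquad\text{for }u\in Q_\eps .
\]
Let $u\in Q_1$. Since $\nabla u=0$ a.e.\ on each level set of $u$, there are levels $0=\tau_0<\dots<\tau_p=\infty$, with $p\le1+1/\eps$, such that each function
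\[
v_i=\min\{(|u|-\tau_i)_+,\ \tau_{i+1}-\tau_i\}
\]
belongs to $Q_\eps$. On $\{2\tau_i<|u|\le\tau_{i+1}\}$ we have $|u|\le2v_i$. Using \eqref{hatB} on these sets and \eqref{dyadic} on $\{\tau_i<|u|\le2\tau_i\}$, we obtain $\int_\Omega\widehat B(u)\,dx\le p\,(2K+3)$.

\medskip\noindent\textbf{Step 3.} \emph{A supremum that is not attained.}

Put $B_0(t)=B(2a\eps t)/(2K)$ and $G_0(u)=\int_\Omega B_0(u)\,dx$. Since $\eps Q_1\subset Q_\eps$, we have $G_0\le1/2$ on $Q_1$. By Step 2, the functions
\[
f_m=G_0+\sum_{l\ge m}G_l
\]
are uniformly bounded on $Q_1$ and converge pointwise to $G_0$. Every finite convex combination of them is at least $G_l$ for some $l\ge1$, and so has supremum at least $1$. Thus \eqref{simons} is false for $Q=Q_1$. Consequently, some combination $\sum_m\nu_mf_m$ does not attain its supremum $r\in(0,\infty)$ on $Q_1$. This combination equals $\int_\Omega\widetilde B(u)\,dx$, where
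\[
\widetilde B=B_0+\sum_{l\ge1}(\nu_1+\dots+\nu_l)B_l .
\]
By \eqref{hatB}, $\widetilde B$ is an $N$-function equivalent to $B$.

\medskip\noindent\textbf{Step 4.} \emph{Problem \eqref{min} has no minimizer for this $\widetilde B$ and this $r$.}

Fix a nonnegative $\varphi\in C_c^\infty(\Omega)$ with $\int_\Omega\varphi\,dx\ge1+\sup_{u\in Q_1}\|u\|_1$. For $\theta\in(0,1)$ and a nonnegative $u\in Q_1$, put $v=u+\theta(\varphi-u)_+$. By convexity, $F(v)\le1+\theta F(\varphi)$. By superadditivity of $\widetilde B$ on $[0,\infty)$ and Jensen's inequality,
\[
\int_\Omega\widetilde B(v)\,dx\ge\int_\Omega\widetilde B(u)\,dx+|\Omega|\,\widetilde B\Big(\frac\theta{|\Omega|}\Big).
\]
For a suitable $u$ the right-hand side exceeds $r$. Using \eqref{obs} and letting $\theta\to0$, we see that the infimum in \eqref{min} is at most $1$. A minimizer would then be an element of $Q_1$ with $\int_\Omega\widetilde B(u)\,dx=r$, and by Step 3 there is none.
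\end{proof}

\end{document}
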